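\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbf T}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\eee}{\mathcal E}
\newcommand{\hhh}{\mathcal H}
\newcommand{\ooo}{\mathcal O}
\newcommand{\uuu}{\mathcal U}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Hypothesis}

\begin{document}

\title[Tunnel effect for the random walk: an elementary proof]
{An elementary proof of the tunnel effect for the semiclassical random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

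\begin{abstract}
We give a short, self-contained proof of the Eyring--Kramers formula of Bony,
H\'erau and Michel for the eigenvalues of the semiclassical random walk that
are exponentially close to $1$. The hypotheses and the relative error
$\ooo(h)$ are unchanged. We work with the Dirichlet form of the walk: a
mollifier bounds the number of these eigenvalues, and a first order Taylor
expansion computes them. We use no pseudodifferential calculus, no
supersymmetry and no prior result on the Witten Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth potential $\phi:\R^d\to\R$, a small parameter $h\in]0,1]$
and the probability measure $d\mu_h=Z_he^{-\phi/h}dx$. The semiclassical random
walk jumps from $x$ to a point drawn from $\mu_h$ conditioned on the ball
$B(x,h)$. Its transition operator is
\[
\T_hf(x)=\frac1{\mu_h(B(x,h))}\int_{B(x,h)}f\,d\mu_h .
\]
The walk is reversible for the probability measure
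$d\nu_{h,\infty}=\widetilde Z_h\,\mu_h(B(x,h))\,d\mu_h$. Hence $\T_h$ is
selfadjoint on $\hhh_h=L^2(d\nu_{h,\infty})$. It coincides there with its
transpose $\T_h^\star$, once a measure $f\,d\nu_{h,\infty}$ is identified with
its density $f$. The speed of return to equilibrium is governed by the spectrum
of this operator near $1$.

For walks of this type whose target measure does not depend on $h$, the
spectral gap is of order $h^2$, see \cite{DiLe,LeMi}. Here the measure
concentrates in the wells of $\phi$ and the gap can be exponentially small, as
for reversible diffusions at low temperature \cite{BEGK,BGK,HKN}. Bony, H\'erau
and Michel \cite{BHM} computed it under the two hypotheses below.

\begin{hyp}\label{h1}
The potential $\phi$ is a Morse function whose derivatives of positive order
are bounded. For some $c>0$, we have $|\nabla\phi(x)|\geq c$ and
$\phi(x)\geq c|x|$ outside a compact set.
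\end{hyp}

In \cite{BHM} the last condition is written for $|\phi|$; the sign is forced by
the finiteness of $\mu_h$. There are finitely many critical points. We write
$\uuu^{(0)}$ for the set of local minima, $n_0$ for their number, and
$\uuu^{(1)}$ for the set of saddle points, that is, of critical points of index
$1$. The first result of \cite{BHM} locates the spectrum roughly.

\begin{theorem}\label{rough}
Assume Hypothesis \ref{h1}. There is $\delta>0$ such that, for $h$ small
enough, the spectrum of $\T_h^\star$ lies in $[-1+\delta,1]$ and its essential
spectrum lies in $[-1+\delta,1-\delta]$. The spectrum in $[1-\delta h,1]$
consists of $n_0$ eigenvalues, counted with multiplicity, and these satisfy
\[
1=\lambda_1^\star(h)>\lambda_2^\star(h)\geq\dots\geq\lambda_{n_0}^\star(h)
\geq1-e^{-\delta/h}.
\]
\end{theorem}

The sharp asymptotics are stated for generic potentials.

\begin{hyp}\label{h2}
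The map $(\s,\m)\mapsto\phi(\s)-\phi(\m)$ is injective on
$\uuu^{(1)}\times\uuu^{(0)}$.
\end{hyp}

Our purpose is to give a simple proof of the main theorem of \cite{BHM}.

\begin{theorem}\label{main}
Assume Hypotheses \ref{h1} and \ref{h2}. One can enumerate the minima as
$\m_1,\dots,\m_{n_0}$ and find distinct saddle points $\s_2,\dots,\s_{n_0}$
such that, for $2\leq k\leq n_0$ and $h\to0$,
\[
1-\lambda_k^\star(h)=\frac{h\,\mu_k}{(2d+4)\pi}
\bigg|\frac{\det\phi''(\m_k)}{\det\phi''(\s_k)}\bigg|^{1/2}
e^{-2S_k/h}\big(1+\ooo(h)\big).
\]
Here $S_k=\phi(\s_k)-\phi(\m_k)$, and $-\mu_k$ is the negative eigenvalue of
$\phi''(\s_k)$.
\end{theorem}

The labelling is the usual one: $\m_1$ is the global minimum, and $\phi(\s_k)$
is the lowest level at which $\m_k$ can be joined to a deeper minimum.

We know of three earlier proofs. The original one \cite{BHM} factorizes
$1-\T_h^\star$ through a twisted differential, by a general theorem on analytic
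pseudodifferential operators. It then builds a companion operator on $1$-forms
and imports the fine analysis of the Witten Laplacian from \cite{HeSj,HKN}. The
note \cite{BHMnote} keeps the factorization and concludes by a comparison
argument. Normand \cite{No} uses Gaussian quasimodes and proves more than we
do: he obtains complete expansions, without Hypothesis \ref{h2}. His proof is
pseudodifferential too, and it takes both the factorization and Theorem
\ref{rough} from \cite{BHM}.

The proof below rests on two observations that make the factorization
unnecessary. First, the Dirichlet form of the walk controls the gradient of a
function mollified at scale $h$. This gives a gap of order $h$ after the first
$n_0$ eigenvalues. Second, if a quasimode is written as the error function of
one globally defined phase, its increments have a two-term Taylor expansion
that is uniform on $\R^d$, namely \eqref{Dg}. Averaging this expansion over a
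ball gives both the Eyring--Kramers constant and the error estimate. Apart from
calculus, we use only the spectral theorem and the min-max principle, the
Poincar\'e inequality on a ball, Laplace's method and the Morse lemma.

Several ingredients are borrowed, although we prove all of them. The error
function profile is the test function of \cite{BEGK}. Its use as a quasimode,
followed by a spectral projection, is the scheme of \cite{DGLP,LPM,BLPM}, which
\cite{No} applies to the present walk. Bounding the gradient of a mollified
function by a nonlocal energy is a standard device, see for instance
\cite{BIK}. Lemma \ref{local} is a form of the classical gap estimate for the
Witten Laplacian \cite{HeSj}, and its proof is a variant of the Lyapunov
function arguments of \cite{BBCG,MeSc}. The pairing of minima with saddle
points comes from \cite{BGK,HKN,HHS}.

Section \ref{s2} introduces the Dirichlet form and proves Theorem \ref{rough}.
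The quasimodes are estimated in Section \ref{s3}, and Theorem \ref{main}
follows in Section \ref{s4}. The appendix contains the required facts about the
sublevel sets of $\phi$.

\section{The Dirichlet form and rough spectral results}\label{s2}

Throughout, $h$ is small, and $c,C$ are positive constants independent of $h$
that may change from line to line. Since $\T_h$ is a real operator, we work
with real functions. In this section we assume only Hypothesis \ref{h1}.

Let $\Av$ denote the average over $z$ in the unit ball of $\R^d$. It vanishes
on odd functions, and
\begin{equation}\label{moment}
\Av\big[(z\cdot p)(z\cdot p')\big]=\frac{p\cdot p'}{d+2},\qquad p,p'\in\R^d .
\end{equation}
Set
\[
d\gamma=e^{-2\phi/h}dx,\qquad w(x,z)=e^{(\phi(x)-\phi(x+hz))/h},\qquad
a=\Av w,\qquad Df(x,z)=f(x+hz)-f(x).
\]
As $\nabla\phi$ is bounded, $w$ and $a$ lie between $c$ and $C$. The measure
$d\nu_{h,\infty}$ is a constant multiple of $a\,d\gamma$. We drop this constant
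and equip $\hhh_h$ with $\langle f,g\rangle=\int fg\,a\,d\gamma$. The operator
$P=1-\T_h$ and its Dirichlet form are then
\begin{equation}\label{form}
Pf=-\frac1a\Av[w\,Df],\qquad
\eee(f,g):=\langle Pf,g\rangle=\frac12\int\Av[w\,Df\,Dg]\,d\gamma .
\end{equation}
The last equality holds because $(x,z)\mapsto(x+hz,-z)$ preserves
$w\,d\gamma\,dz$ and changes the sign of $Df$. The same symmetry gives
$0\leq P\leq2$. We write $\eee(f)=\eee(f,f)$.

Fix $\chi\in C_0^\infty(B(0,1))$ with $\int\chi=1$, and let
$Kf(x)=\int\chi(z)f(x+hz)\,dz$.

\begin{lemma}\label{mollify}
For all $f\in\hhh_h$,
\[
\int\big(|Kf-f|^2+|h\nabla Kf|^2\big)\,d\gamma\leq C\,\eee(f).
\]
\end{lemma}

\begin{proof}
Since $\int\chi=1$ and $\int\nabla\chi=0$, we have $Kf-f=\int\chi\,Df\,dz$ and
$h\nabla Kf=-\int\nabla\chi\,Df\,dz$. Apply the Cauchy--Schwarz inequality in
$z$ and use $w\geq c$.
\end{proof}

\begin{lemma}\label{local}
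There is $R>0$ with the following property. If $g$ is smooth, $g$ and
$\nabla g$ are in $L^2(d\gamma)$, and $\int_{B(\m,R\sqrt h)}g\,dx=0$ for every
$\m\in\uuu^{(0)}$, then
\[
h\int g^2\,d\gamma\leq C\int|h\nabla g|^2\,d\gamma .
\]
\end{lemma}

\begin{proof}
At each critical point $\bu\notin\uuu^{(0)}$, let $A(\bu)$ be the matrix equal
to $1$ on the negative spectral subspace of $\phi''(\bu)$ and to $\eta$ on the
positive one. We take $\eta\in]0,1]$ so small that
$\tr(A(\bu)\phi''(\bu))<0$. Using cutoffs, extend $A$ to a smooth field of
symmetric matrices with $\eta\leq A\leq1$, and $A=1$ outside a compact set. The
vector field $V=A\nabla\phi$ and its derivatives are bounded, $\Div V<0$ at
each of the points $\bu$, and
$2V\cdot\nabla\phi-|V|^2\geq\eta|\nabla\phi|^2$. We integrate the inequality
$|h\nabla g|^2\geq hV\cdot\nabla(g^2)-|V|^2g^2$ against $d\gamma$. After an
integration by parts, this gives
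\begin{equation}\label{hardy}
\int|h\nabla g|^2\,d\gamma\geq\int Wg^2\,d\gamma,\qquad
W=\eta|\nabla\phi|^2-h\Div V .
\end{equation}
The vanishing of the means of $g$ has not been used so far.

We have $W\geq-Ch$ everywhere, and $W\geq ch$ on a fixed neighbourhood of the
points $\bu$. Off this neighbourhood,
$|\nabla\phi(x)|^2\geq c\min(1,\dist(x,\uuu^{(0)})^2)$. So, if $R$ is large,
$W\geq ch$ outside the balls $B(\m,R\sqrt h)$, and
\[
h\int g^2\,d\gamma\leq C\int|h\nabla g|^2\,d\gamma
+Ch\sum_{\m\in\uuu^{(0)}}\int_{B(\m,R\sqrt h)}g^2\,d\gamma .
\]
On $B(\m,R\sqrt h)$ we have $\phi=\phi(\m)+\ooo(h)$, so the density of $\gamma$
is comparable to a constant. The Poincar\'e inequality on this ball therefore
bounds the last integral by $Ch\int|\nabla g|^2d\gamma$.
\end{proof}

\begin{proposition}\label{gap}
For some $\delta>0$, the spectral projector $\Pi=\one_{[0,\delta h]}(P)$ has
rank at most $n_0$.
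\end{proposition}

\begin{proof}
Suppose that $f$ satisfies the $n_0$ linear conditions
$\int_{B(\m,R\sqrt h)}Kf\,dx=0$. By the two lemmas,
\[
h\|f\|^2\leq2h\|Kf\|^2+2h\|Kf-f\|^2\leq C\,\eee(f).
\]
If $\delta<1/C$, no nonzero element of $\Ran\Pi$ satisfies this inequality.
\end{proof}

This proposition is the only estimate of the section needed for Theorem
\ref{main}. The rest of Theorem \ref{rough} also follows quickly.

\begin{proof}[Proof of Theorem \ref{rough}]
Let $b_\m$ be the indicator function of a small fixed ball centred at
$\m\in\uuu^{(0)}$. The increment $Db_\m$ vanishes unless $x$ is within distance
$h$ of the boundary sphere, where $\phi\geq\phi(\m)+c$. Hence
$\eee(b_\m)\leq e^{-c/h}\|b_\m\|^2$. The $b_\m$ are orthogonal, so
$\eee(f)\leq n_0e^{-c/h}\|f\|^2$ on their span. By Proposition \ref{gap} and
the min-max principle, the spectrum of $P$ in $[0,\delta h]$ consists of
exactly $n_0$ eigenvalues, all exponentially small. If $Pf=0$, Lemma
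\ref{mollify} gives $f=Kf$ and $\nabla Kf=0$. Thus the kernel of $P$ is the
space of constants.

Outside a fixed ball $B$ we have $W\geq c$. So \eqref{hardy} and Lemma
\ref{mollify} give $\|f\|^2\leq C\eee(f)+C\|\one_BKf\|^2$ for all $f$. The
operator $\one_BK$ is compact, as its kernel is bounded and compactly
supported. Testing on a Weyl sequence, we see that the essential spectrum of
$P$ lies in $[1/C,2]$.

Finally, let $F(x,y)=f(x)+f(y)$. As in \eqref{form},
\[
\langle(1+\T_h)f,f\rangle=\frac12\int\Av\big[wF(x,x+hz)^2\big]d\gamma
\geq ch^{-d}\iint_{|x-y|<h}F(x,y)^2\,dy\,d\gamma(x).
\]
Square the identity $2f(x)=F(x,y)+F(x,y')-F(y,y')$, average over
$y,y'\in B(x,h/2)$ and integrate against $d\gamma(x)$. The three points are
within distance $h$ of each other, so $e^{-2\phi/h}$ takes comparable values at
them. We obtain $\|f\|^2\leq C\langle(1+\T_h)f,f\rangle$. The theorem follows
after decreasing $\delta$.
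\end{proof}

\section{Quasimodes and their energies}\label{s3}

From now on we assume both hypotheses. The next lemma does not involve $h$. It
is proved in Appendix \ref{app}.

\begin{lemma}\label{geom}
The function $\phi$ has a unique global minimum $\m_1$. To the other minima
$\m_2,\dots,\m_{n_0}$ one can attach distinct saddle points $\s_k$, with
$\sigma_k:=\phi(\s_k)>\phi(\m_k)$, and functions $\ell_k\in C^\infty(\R^d)$,
constant outside a compact set, with the following properties. Let $E_k$ be the
connected component of $\m_k$ in $\{\phi<\sigma_k\}$.
\begin{enumerate}[i)]
\item The point $\m_k$ is the only minimizer of $\phi$ on $\overline{E_k}$.
\item Near $\s_k$ we have $\ell_k(x)=\sqrt{\mu_k}\,v_k\cdot(x-\s_k)$, where
$|v_k|=1$ and $\phi''(\s_k)v_k=-\mu_kv_k$.
\item We have $\ell_k>0$ on $E_k$ and $\ell_k<0$ on
$\{\phi<\sigma_k\}\setminus E_k$.
\item The function $\Phi_k=\phi+\ell_k^2$ satisfies $\Phi_k>\sigma_k$ on
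$\R^d\setminus\{\s_k\}$.
\end{enumerate}
\end{lemma}

We put $E_1=\R^d$. By Hypothesis \ref{h2} we can number the minima so that
$S_2>\dots>S_{n_0}$. For a critical point $\bu$, let
\[
I(\bu)=\frac{(\pi h)^{d/2}}{|\det\phi''(\bu)|^{1/2}}\,e^{-2\phi(\bu)/h},
\qquad\rho_\bu(x)=h+\min(1,|x-\bu|^2).
\]
In this notation, Theorem \ref{main} says that
$1-\lambda_k^\star=\kappa_k(1+\ooo(h))$, where
\[
\kappa_1=0,\qquad
\kappa_k=\frac{h\,\mu_k}{(2d+4)\pi}\,\frac{I(\s_k)}{I(\m_k)}\quad(k\geq2).
\]
For small $h$ we have $\kappa_1<\dots<\kappa_{n_0}\leq e^{-c/h}$.

By ii), the Hessian of $\Phi_k$ at $\s_k$ is that of $\phi$ with the eigenvalue
$-\mu_k$ replaced by $\mu_k$. By iv), $\s_k$ is the only global minimizer of
$\Phi_k$. Both $\phi$ and $\Phi_k$ grow linearly at infinity. So Laplace's
method gives, for $n=1,2$,
\begin{align}
\int_{E_k}e^{-2\phi/h}dx&=I(\m_k)(1+\ooo(h)),&
\int_{E_k}\rho_{\m_k}\,e^{-2\phi/h}dx&=\ooo(h)I(\m_k),\label{lapm}\\
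\int_{\R^d}e^{-2\Phi_k/h}dx&=I(\s_k)(1+\ooo(h)),&
\int_{\R^d}\rho_{\s_k}^n\,e^{-2\Phi_k/h}dx&=\ooo(h^n)I(\s_k).\label{laps}
\end{align}
We also note that $\phi''$ is bounded and $|\nabla\phi|^2\leq C\rho_\bu$ for
any critical point $\bu$. Hence
\begin{equation}\label{w}
w=e^{-z\cdot\nabla\phi+\ooo(h)}=1-z\cdot\nabla\phi+\ooo(\rho_\bu),\qquad
a=1+\ooo(\rho_\bu),
\end{equation}
uniformly for $x\in\R^d$ and $|z|<1$.

The quasimodes are $f_k=I(\m_k)^{-1/2}g_k$, where $g_1=1$ and, for $k\geq2$,
\[
g_k(x)=\frac1{\sqrt{\pi h}}\int_{-\infty}^{\ell_k(x)}e^{-t^2/h}\,dt .
\]

\begin{lemma}\label{gram}
For $1\leq j,k\leq n_0$, we have $\langle f_j,f_k\rangle=\delta_{j,k}+\ooo(h)$.
\end{lemma}

\begin{proof}
Let $k\geq2$. We have $0\leq g_k\leq1$ and
$|g_k-\one_{\{\ell_k>0\}}|\leq e^{-\ell_k^2/h}$. With iii) and iv), this gives
\[
|g_k-\one_{E_k}|\,e^{-\phi/h}\leq e^{-\max(\phi,\sigma_k)/h},
\qquad\text{hence}\qquad\|g_k-\one_{E_k}\|\leq Ce^{-\sigma_k/h}.
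\]
For $k=1$ we have $g_1=\one_{E_1}$. Now fix disjoint balls $B_k\subset E_k$
centred at the points $\m_k$. Since $\phi\geq\phi(\m_k)+c$ on
$E_k\setminus B_k$, we get $\|g_k-\one_{B_k}\|^2=\ooo(e^{-c/h})I(\m_k)$ for all
$k$. The functions $\one_{B_k}$ are orthogonal, and
$\|\one_{B_k}\|^2=I(\m_k)(1+\ooo(h))$ by \eqref{lapm} and \eqref{w}.
\end{proof}

The following computation is the heart of the proof.

\begin{proposition}\label{energy}
For $1\leq j,k\leq n_0$,
\[
\eee(f_j,f_k)=\sqrt{\kappa_j\kappa_k}\,\big(\delta_{j,k}+\ooo(h)\big)
\qquad\text{and}\qquad\|Pf_k\|^2=\ooo(h^2)\,\kappa_k .
\]
\end{proposition}

\begin{proof}
Since $Pf_1=0$, we may assume $j,k\geq2$. We first fix $k$ and omit it from the
notation, and we write $\rho=\rho_{\s}$. All the estimates below are uniform
for $x\in\R^d$ and $|z|<1$. We have
\begin{equation}\label{ell}
\ell^2+|\nabla\phi|^2=\ooo(\rho),\qquad|\nabla\ell|^2=\mu+\ooo(\rho),\qquad
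\nabla\ell\cdot\nabla\phi=-\mu\ell+\ooo(\rho).
\end{equation}
Near $\s$, this follows from ii) and
$\nabla\phi=\phi''(\s)(x-\s)+\ooo(|x-\s|^2)$. Away from $\s$, it holds because
$\rho\geq c$ and all the terms are bounded.

By the definition of $g$,
\[
Dg(x,z)=\sqrt{\frac h\pi}\int_0^1e^{-\ell(x+thz)^2/h}\,
z\cdot\nabla\ell(x+thz)\,dt .
\]
The function $\ell$ and its derivatives are bounded. Therefore
$\nabla\ell(x+thz)=\nabla\ell+\ooo(h)$ and
\[
e^{-\ell(x+thz)^2/h}=e^{-\ell^2/h}\,e^{-2t\ell\,z\cdot\nabla\ell+\ooo(h)}
=e^{-\ell^2/h}\big(1-2t\ell\,z\cdot\nabla\ell+\ooo(\rho)\big),
\]
where functions without an argument are evaluated at $x$. Integrating in $t$,
we find
\begin{equation}\label{Dg}
Dg=\sqrt{\frac h\pi}\,e^{-\ell^2/h}
\Big(z\cdot\nabla\ell-\ell\,(z\cdot\nabla\ell)^2+\ooo(\rho)\Big).
\end{equation}

Multiply \eqref{Dg}, and then its square, by
$w=1-z\cdot\nabla\phi+\ooo(\rho)$, and average over $z$. The terms that are odd
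in $z$ disappear. The terms containing at least two factors $\ell$ or
$\nabla\phi$ are $\ooo(\rho)$. By \eqref{moment}, we are left with
\begin{align}
\Av[w\,Dg]&=-\sqrt{\frac h\pi}\,e^{-\ell^2/h}
\bigg(\frac{\nabla\ell\cdot\nabla\phi+\ell|\nabla\ell|^2}{d+2}
+\ooo(\rho)\bigg),\label{first}\\
\Av[w\,(Dg)^2]&=\frac h\pi\,e^{-2\ell^2/h}
\bigg(\frac{|\nabla\ell|^2}{d+2}+\ooo(\rho)\bigg).\label{second}
\end{align}
By \eqref{ell}, the bracket in \eqref{first} is $\ooo(\rho)$ and the bracket in
\eqref{second} is $\mu/(d+2)+\ooo(\rho)$. Since
$e^{-2\ell^2/h}d\gamma=e^{-2\Phi/h}dx$, formulas \eqref{form} and \eqref{laps}
yield
\[
\|Pg\|^2=\ooo(h^3)\,I(\s),\qquad
\eee(g)=\frac{h\,\mu}{(2d+4)\pi}\,I(\s)\big(1+\ooo(h)\big).
\]
Dividing by $I(\m_k)$ gives the estimates on $\|Pf_k\|$ and $\eee(f_k,f_k)$.

Now let $j\neq k$. Then $\s_j\neq\s_k$, so iv) and the growth of $\phi$ imply
$\Phi_j+\Phi_k\geq\sigma_j+\sigma_k+c(1+|x|)$ on $\R^d$. By \eqref{Dg},
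\[
|\eee(g_j,g_k)|\leq Ch\int e^{-(\Phi_j+\Phi_k)/h}dx
=\ooo(e^{-c/h})\sqrt{\eee(g_j)\,\eee(g_k)} .\qedhere
\]
\end{proof}

\section{Spectral projection and proof of the main theorem}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
For $\xi\in\R^{n_0}$, set $u_\xi=\sum_k\xi_kf_k$ and
$q(\xi)=\sum_k\kappa_k\xi_k^2$. Lemma \ref{gram}, Proposition \ref{energy} and
the Cauchy--Schwarz inequality give, uniformly in $\xi$,
\[
\|u_\xi\|^2=(1+\ooo(h))|\xi|^2,\qquad\eee(u_\xi)=(1+\ooo(h))q(\xi),\qquad
\|Pu_\xi\|^2\leq Ch^2q(\xi).
\]
Let $\Pi$ be the projector of Proposition \ref{gap}, and let $r=(1-\Pi)u_\xi$.
By the spectral theorem,
\[
(\delta h)^2\|r\|^2\leq\delta h\,\eee(r)\leq\|Pr\|^2\leq\|Pu_\xi\|^2
\leq Ch^2q(\xi).
\]
Thus $\eee(r)\leq Ch\,q(\xi)$ and $\|r\|^2\leq Cq(\xi)\leq Ch|\xi|^2$. The
decomposition $u_\xi=\Pi u_\xi+r$ is orthogonal both for the scalar product and
for $\eee$, so
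\[
\|\Pi u_\xi\|^2=(1+\ooo(h))|\xi|^2,\qquad\eee(\Pi u_\xi)=(1+\ooo(h))q(\xi).
\]
In particular $\xi\mapsto\Pi u_\xi$ is injective. By Proposition \ref{gap}, it
is an isomorphism from $\R^{n_0}$ onto $\Ran\Pi$. The min-max principle on
$\Ran\Pi$ now gives
\[
1-\lambda_k^\star
=\min_{\dim X=k}\ \max_{\xi\in X\setminus\{0\}}
\frac{\eee(\Pi u_\xi)}{\|\Pi u_\xi\|^2}
=(1+\ooo(h))\min_{\dim X=k}\ \max_{\xi\in X\setminus\{0\}}\frac{q(\xi)}{|\xi|^2}
=(1+\ooo(h))\,\kappa_k ,
\]
where $X$ runs over the subspaces of $\R^{n_0}$.
\end{proof}

\appendix
\section{Labelling and construction of the phases}\label{app}

We prove Lemma \ref{geom}. There is nothing to do if $n_0=1$. Otherwise, fix a
global minimum $\m_1$ and a minimum $\m\neq\m_1$. Let $M$ be the set of minima
$\m'\neq\m$ with $\phi(\m')\leq\phi(\m)$. It is finite and contains $\m_1$.

\medskip
\noindent{\bf Step 1. The level.}
For $t\geq\phi(\m)$, let $\Gamma_t$ be the connected component of $\m$ in the
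compact set $\{\phi\leq t\}$. It meets $M$ when $t$ is large. Let $\sigma$ be
the infimum of the $t$ for which it does. A decreasing intersection of compact
connected sets is connected, so $\Gamma_\sigma=\bigcap_{t>\sigma}\Gamma_t$, and
this set meets $M$. As $\Gamma_{\phi(\m)}=\{\m\}$, we have $\sigma>\phi(\m)$.

Let $E$ be the component of $\m$ in $\{\phi<\sigma\}$. A path in $E$ from $\m$
to $M$ would lie in some $\Gamma_t$ with $t<\sigma$, and $\phi=\sigma$ on
$\partial E$. Hence $\overline E\cap M=\emptyset$. Any minimizer of $\phi$ on
$\overline E$ is a local minimum, so this proves i).

\medskip
\noindent{\bf Step 2. The saddle point.}
Each component of $\{\phi<\sigma\}$ contains a minimum, so there are finitely
many components. Consider a point $x$ with $\phi(x)=\sigma$. If $x$ is a
minimum, it is isolated in $\{\phi\leq\sigma\}$. Otherwise it lies in the
closure of $\{\phi<\sigma\}$. By the implicit function theorem or the Morse
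lemma, it then has a neighbourhood in which $\{\phi<\sigma\}$ has two
components if $x$ is a saddle point, and one component if not.

Consequently $\{\phi\leq\sigma\}$ is the union of finitely many isolated points
and of the closures of the components of $\{\phi<\sigma\}$. Two such closures
can meet only at a saddle point of level $\sigma$, and a saddle point belongs
to at most two of them. By Hypothesis \ref{h2}, there is at most one saddle
point of level $\sigma$. Since $\Gamma_\sigma\neq\overline E$, this saddle
point $\s$ exists, and
\[
\Gamma_\sigma=\overline E\cup\overline{E'},\qquad
\overline E\cap\overline{E'}=\{\s\},
\]
where $E'$ is another component of $\{\phi<\sigma\}$, which meets $M$.

Now that $\uuu^{(1)}\neq\emptyset$, Hypothesis \ref{h2} shows that $\phi$ is
injective on $\uuu^{(0)}$. So the global minimum is unique, and
$\min_{E'}\phi<\min_E\phi$. Among the two components adjacent to $\s$, the set
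$E$ is thus the one with the higher minimum. Hence $\s$ determines $\m$, and
distinct minima receive distinct saddle points.

\medskip
\noindent{\bf Step 3. The phase.}
Let $G=\{\phi\leq\sigma\}\setminus\overline E$. By Step 2, $G\cup\{\s\}$ is
compact. Properties iii) and iv) follow from
\begin{equation}\label{sign}
\ell>\sqrt{\sigma-\phi}\quad\text{on }\overline E\setminus\{\s\},\qquad
\ell<-\sqrt{\sigma-\phi}\quad\text{on }G .
\end{equation}
These conditions are stable under convex combinations, so it is enough to
satisfy them locally.

Let $v$ be a unit eigenvector of $\phi''(\s)$ for its negative eigenvalue
$-\mu$, and set $\ell_0(x)=\sqrt\mu\,v\cdot(x-\s)$. The function
$\phi+\ell_0^2$ has a nondegenerate local minimum at $\s$. So, if $U$ is a
small ball around $\s$ in Morse coordinates, $|\ell_0|>\sqrt{\sigma-\phi}$ on
$(U\setminus\{\s\})\cap\{\phi\leq\sigma\}$. This set has two components, one in
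$\overline E$ and one in $G$. The sign of $\ell_0$ is constant on each of them.
Both signs occur, since the set contains $\s\pm tv$ for small $t>0$. Changing
$v$ to $-v$ if necessary, we see that $\ell_0$ satisfies \eqref{sign} in $U$.

Fix $L>\sqrt{\sigma-\min\phi}$ and an open ball $B\supset\overline E$. The
constant $L$ satisfies \eqref{sign} in $U_+=B\setminus(G\cup\{\s\})$, and the
constant $-L$ satisfies it in $U_-=\R^d\setminus\overline E$. The open sets
$U,U_+,U_-$ cover $\R^d$. Take a subordinate smooth partition of unity
$\psi_0,\psi_+,\psi_-$ and put
\[
\ell=\psi_0\ell_0+L\psi_+-L\psi_- .
\]
This function satisfies \eqref{sign} and equals $-L$ outside a compact set. It
equals $\ell_0$ near $\s$, because $\s\notin U_+\cup U_-$. This gives ii) and
completes the proof of Lemma \ref{geom}. \qed

\end{document}
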